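\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Johnson-Lindenstrauss spaces of trees]{Short proofs for Johnson-Lindenstrauss\\ spaces of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avil\'es, Plebanek and S\'aenz proved that the branches of the $n$-adic trees, $n\ge2$, give pairwise non-homeomorphic compacta but isomorphic Johnson-Lindenstrauss spaces $\JL_p$, and that unbounded branching can change the isomorphism type. We give shorter, self-contained proofs. The isomorphism comes directly from a prefix code. The non-isomorphism comes from a distortion bound which is linear in $n$ for every $p\in(1,\infty]$.
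\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be an almost disjoint family on a countable set $N$, that is, a family of infinite subsets of $N$ with pairwise finite intersections. It determines the following spaces.

\begin{itemize}
\item The compactum $K_\cA=N\cup\cA\cup\{\infty\}$. The points of $N$ are isolated, a point $A\in\cA$ has basic neighborhoods $\{A\}\cup(A\sm F)$ with $F$ finite, and $\infty$ is the point of the one-point compactification.
\item The Banach space $\JL_\infty(\cA)=C(K_\cA)$ of continuous real functions.
\item For $1<p<\infty$, the Banach space $\JL_p(\cA)$ of those $f\in C(K_\cA)$ for which the norm
\[ \|f\|=\max\Big\{\|f\|_\infty,\ \Big(\sum_{A\in\cA}|f(A)|^p\Big)^{1/p}\Big\} \]
is finite.
\end{itemize}

The Banach spaces originate in \cite{JL74}, and the topological side is surveyed in \cite{Hr14}. The basic examples come from trees. The branches of a tree $T$ form an almost disjoint family on $T$, and we write $K_T$ and $\JL_p(T)$ for its spaces. Marciszewski and Pol \cite{MP09} showed that $C(K_T)$ distinguishes the Cantor tree from the Baire tree. For finitely branching trees, Avil\'es, Plebanek and S\'aenz obtained the following picture, where $T_n=n^{<\omega}$.

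\begin{theorem}[\cite{APS}]\label{main}
Let $n>m\ge2$ and $1<p\le\infty$.
\begin{enumerate}[(a)]
\item $K_{T_n}$ is not a continuous image of $K_{T_m}$.
\item $\JL_p(T_n)$ is isomorphic to $\JL_p(T_m)$.
\item If each node of length $k$ of a tree $\Upsilon$ has $k+1$ immediate successors, then $\JL_p(\Upsilon)$ does not embed isomorphically into $\JL_p(T_2)$.
\end{enumerate}
\end{theorem}

The purpose of this note is to simplify the proof, the only one we know of.

In \cite{APS}, part (b) is reached by embedding each space as a complemented subspace of the other, showing that each is isomorphic to its square, and applying Pe{\l}czy\'nski's decomposition method. We use a prefix code to match the branches of $T_n$ with \emph{all} the branches of $T_2$. The two spaces then visibly differ only by summands $c_0$, and neither squares nor the decomposition method are needed.

Part (c) is deduced in \cite{APS} from the lower bound $n^{1-1/p}/(4(m+1))$ for the distortion of embeddings of $\JL_p(T_n)$ into $\JL_p(T_m)$. That proof approximates by step functions, passes to a $\Delta$-system and estimates averages in $\ell_p$, and the case $p=\infty$ is stated separately. We replace these steps by a duality argument that covers all $p$. It also gives the better bound
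\[ 1+\Big\lfloor\frac{n}{m+1}\Big\rfloor , \]
whose order in $n$ cannot be improved. We keep from \cite{APS} the use of Baire category and the idea of locating a node which divides $n$ branches into two large groups.

For (a) we follow the argument of \cite{APS}, which builds on \cite{MP12,Po22}, in a shortened form that shares its two lemmas with (c).

The remaining result announced in the introduction of \cite{APS} concerns families of size less than $\mathfrak c$ under Martin's axiom. It follows from the same lemma as (b), and we include a short proof.

Parts (a), (b) and (c) are proved in Sections \ref{s2}, \ref{s4} and \ref{s5}. Section \ref{s3} contains the isomorphism criterion, and Section \ref{s6} treats small families.

\section{Trees and their compacta}\label{s2}

A tree is a nonempty subset of $\omega^{<\omega}$ closed under initial segments. We write $[T]\sub\omega^\omega$ for the set of branches of $T$, $|t|$ for the length of a node, and $t\prec x$ if $t$ is an initial segment of $x$; in that case we say that $t$ lies on $x$. For $x\in[T]$ put
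\[ B(x)=\{x|i:i\in\omega\},\qquad C(x)=B(x)\cup\{x\}. \]
Thus $K_T=T\cup[T]\cup\{\infty\}$, and each $C(x)$ is compact and open. The complement of a neighborhood of $\infty$ is covered by finitely many nodes and finitely many sets $C(x)$. In particular it is countable.

\begin{lemma}\label{cone}
Let $S$ be a tree, and let $V$ and $W$ be neighborhoods in $K_S$ of $y\in[S]$ and of $\infty$, respectively. There is $\sigma\prec y$ such that every node $s\succeq\sigma$ belongs to $V$ if $s\prec y$, and belongs to $W$ otherwise.
\end{lemma}

\begin{proof}
Cover $K_S\sm W$ by a finite set $F$ of nodes and finitely many sets $C(z)$. Take $\sigma\prec y$ which is longer than all nodes of the finite set $F\cup(B(y)\sm V)$ and lies on none of those $z$ that differ from $y$.
\end{proof}

For $n\ge2$, call a tree \emph{$n$-rich} if every node has an extension with at least $n$ immediate successors. For such a tree $T$, every node lies on a branch, and $[T]$ is a nonempty closed subset of $\omega^\omega$ without isolated points. We say that branches $x_1,\dots,x_n$ \emph{split at} $t$ if they pass through $n$ different immediate successors of $t$.

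\begin{lemma}\label{baire}
Suppose that $T$ is $n$-rich and that all but countably many of its branches are colored, using countably many colors. Then there is a color such that, for arbitrarily long nodes $t$, some $n$ branches of that color split at $t$.
\end{lemma}

\begin{proof}
By the Baire category theorem, one color is dense among the branches through some node $\tau$. Any $t\succeq\tau$ with at least $n$ immediate successors will do.
\end{proof}

The next result contains Theorem \ref{main}(a), as well as its more general form \cite[Theorem 2.5]{APS}.

\begin{theorem}\label{top}
If $T$ is $n$-rich and there is a continuous surjection $g:K_S\to K_T$, then some node of $S$ has at least $n$ immediate successors.
\end{theorem}

\begin{proof}
We have $g(\infty)=\infty$, since otherwise $g(\infty)$ would have a countable neighborhood and $K_T$ would be countable. For $x\in[T]$, choose a preimage of each node on $x$, and let $y_x$ be an accumulation point of these preimages. Then $g(y_x)=x$, and $y_x$ is neither isolated nor $\infty$, so $y_x\in[S]$. Lemma \ref{cone}, applied to $g^{-1}[C(x)]$ and its complement, gives $\sigma_x\prec y_x$ such that
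\[ s\prec y_x\iff g(s)\in C(x)\qquad\text{for all nodes } s\succeq\sigma_x. \]

By Lemma \ref{baire}, there are $x_1,\dots,x_n$ which split at one node and have the same $\sigma_x=\sigma$. A point belonging to two of the sets $C(x_j)$ belongs to all of them. Hence a node $s\succeq\sigma$ lying on two of the distinct branches $y_{x_j}$ lies on all of them. These $n$ branches therefore split at their last common node.
\end{proof}

\section{A criterion for isomorphism}\label{s3}

From now on $1<p\le\infty$, and all almost disjoint families are nonempty. Let $\JL^0_p(\cA)$ be the subspace of $\JL_p(\cA)$ consisting of the functions that vanish at $\infty$. Its codimension is at most one.

By the Stone--Weierstrass theorem, restriction to $N$ identifies $\JL^0_\infty(\cA)$ with the closed span in $\ell_\infty(N)$ of $c_0(N)$ and the functions $\chi_A$, $A\in\cA$. Here $f(A)=\lim_{i\in A}f(i)$. For every $p$, the elements of $\JL_p^0(\cA)$ that vanish on $\cA$ form the subspace $c_0(N)$, with its usual norm.

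Fix $A\in\cA$. The map $f\mapsto(f-f(A))\chi_A$ is a bounded projection of $\JL_p^0(\cA)$ onto $c_0(A)$. Since $c_0\simeq c_0\oplus\mathbb R\simeq c_0\oplus c_0$, we get the familiar relations
\begin{equation}\label{absorb}
\JL_p(\cA)\simeq\JL_p^0(\cA)\simeq\JL_p^0(\cA)\oplus c_0 .
\end{equation}

\begin{definition}
Let $\cA=\{A_\alpha:\alpha\in\Gamma\}$ and $\cB=\{B_\alpha:\alpha\in\Gamma\}$ be almost disjoint families on $N$ and $N'$, indexed without repetitions. A \emph{transfer} from $\cA$ to $\cB$ is a bounded operator $E:\ell_\infty(N)\to\ell_\infty(N')$ such that $E[c_0(N)]\sub c_0(N')$ and $E\chi_{A_\alpha}-\chi_{B_\alpha}\in c_0(N')$ for all $\alpha$.
\end{definition}

The following lemma is a concrete case of the diagonal principle of Castillo and Moreno \cite{CM04}. That principle was applied to almost disjoint families in \cite{CCMPS}; compare also \cite[Lemma 6.1]{APS}.

\begin{lemma}\label{diag}
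If there are transfers $E$ from $\cA$ to $\cB$ and $E'$ from $\cB$ to $\cA$, then $\JL_p(\cA)\simeq\JL_p(\cB)$.
\end{lemma}

\begin{proof}
Checking on $c_0(N)$ and on the functions $\chi_{A_\alpha}$, we see that $E$ maps $\JL^0_\infty(\cA)$ into $\JL^0_\infty(\cB)$ and that $Ef(B_\alpha)=f(A_\alpha)$. So $E$ is bounded from $\JL_p^0(\cA)$ to $\JL_p^0(\cB)$. The same holds for $E'$ in the other direction. Consider
\[ Z=\{(f,g)\in\JL_p^0(\cA)\oplus\JL_p^0(\cB): f(A_\alpha)=g(B_\alpha)\text{ for all }\alpha\}. \]
The maps $(f,g)\mapsto(f,g-Ef)$ and $(f,g)\mapsto(g,f-E'g)$ are isomorphisms of $Z$ onto $\JL_p^0(\cA)\oplus c_0(N')$ and onto $\JL_p^0(\cB)\oplus c_0(N)$, respectively. Now apply \eqref{absorb}.
\end{proof}

\section{All $n$-adic trees give the same space}\label{s4}

We now prove Theorem \ref{main}(b). Summing a function over finitely many nodes above a given one is a device taken from \cite[Lemma 4.2]{APS}. What is new is its combination with the standard truncated unary code.

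\begin{theorem}\label{iso}
$\JL_p(T_n)\simeq\JL_p(T_2)$ for every $n\ge2$.
\end{theorem}

\begin{proof}
Code the letters $0,1,\dots,n-1$ by the binary words
\[ 0,\quad 10,\quad 110,\quad\dots,\quad 1^{n-2}0,\quad 1^{n-1}, \]
where $1^i$ is a string of $i$ ones. For a finite or infinite sequence $t$ of letters, let $\gamma(t)$ be the concatenation of their codes. A binary sequence can be cut into code words, from left to right, in exactly one way. Hence $\gamma:n^\omega\to2^\omega$ is a bijection, and every node of $T_2$ can be written uniquely as $\gamma(t)\cat1^i$ with $t\in T_n$ and $0\le i\le n-2$. Moreover, for $x\in n^\omega$,
\begin{align*}
\gamma(t)\prec\gamma(x)&\iff t\prec x,\\
\gamma(t)\cat1^i\prec\gamma(x)&\iff t\cat j\prec x\text{ for some }j\ge i.
\end{align*}

Define $E:\ell_\infty(T_n)\to\ell_\infty(T_2)$ and $E':\ell_\infty(T_2)\to\ell_\infty(T_n)$ by
\[ Ef(\gamma(t)\cat1^i)=
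\begin{cases} f(t)&\text{if } i=0,\\ \sum_{j=i}^{n-1}f(t\cat j)&\text{if } i>0,\end{cases}
\qquad E'g(t)=g(\gamma(t)). \]
Both operators are bounded and send finitely supported functions to finitely supported functions. The two equivalences say that $E\chi_{B(x)}=\chi_{B(\gamma(x))}$ and $E'\chi_{B(\gamma(x))}=\chi_{B(x)}$. So $E$ and $E'$ are transfers, and Lemma \ref{diag} applies.
\end{proof}

\section{The distortion of embeddings}\label{s5}

For a node $t$ of a tree $T$, let $e_t$ be the characteristic function of $\{t\}$. For $x\in[T]$ and $k\in\omega$, let $e_x^k$ be the characteristic function of the tail $\{x|i:i\ge k\}\cup\{x\}$. All these functions have norm one in $\JL_p^0(T)$. We need the following standard information about the dual space (cf.\ \cite{JL74}).

\begin{lemma}\label{dual}
Let $\vf\in\JL_p^0(T)^*$. Then $\sum_{t\in T}|\vf(e_t)|\le\|\vf\|$. For every $x\in[T]$ the limit $\vf_x=\lim_k\vf(e_x^k)$ exists and
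\[ \vf(e_x^k)=\vf_x+\sum_{i\ge k}\vf(e_{x|i}). \]
Moreover, $\vf_x=0$ for all but countably many $x$.
\end{lemma}

\begin{proof}
The inequality holds because the $e_t$ span $c_0(T)$ isometrically. Together with $e_x^k-e_x^{k+1}=e_{x|k}$, it gives the limit and the formula.

If $x_1,\dots,x_d$ are distinct and $k$ is large, the functions $e^k_{x_j}$ have disjoint supports, so $\|\sum_j\pm e^k_{x_j}\|=d^{1/p}$. Hence $\sum_j|\vf_{x_j}|\le d^{1/p}\|\vf\|$. As $p>1$, for each $\delta>0$ only finitely many $x$ satisfy $|\vf_x|\ge\delta$.
\end{proof}

\begin{theorem}\label{dist}
Let $n>m\ge2$. Suppose that $T$ is $n$-rich and that every node of $S$ has at most $m$ immediate successors. Then every isomorphic embedding $U:\JL_p^0(T)\to\JL_p(S)$ satisfies
\[ \|U\|\|U^{-1}\|\ge r,\qquad\text{where } r=1+\Big\lfloor\frac{n}{m+1}\Big\rfloor. \]
\end{theorem}

\begin{proof}
Normalize $U$ so that $\|U^{-1}\|=1$. By Lemma \ref{dual}, the limit
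\[ v_x(z)=\lim_kUe_x^k(z)\qquad(x\in[T],\ z\in K_S) \]
exists, and for each $z$ it is nonzero for only countably many $x$.
\medskip

\noindent{\bf Part 1.} {\em There is a co-countable set $X\sub[T]$ such that, for $x\in X$, the function $v_x$ vanishes on $S\cup\{\infty\}$ and $\sup|v_x|\ge1$.}
\smallskip

Regard $\JL_p(S)$ as a subspace of $C(K_S)\oplus_\infty\ell_p([S])$, and let $q$ be the conjugate exponent. By the Hahn--Banach theorem, for each $t\in T$ there are a measure $\mu_t$ on $K_S$ and $a_t\in\ell_q([S])$ with $\|\mu_t\|+\|a_t\|_q\le1$ and
\[ f(t)=\mu_t(Uf)+a_t(Uf)\qquad\text{for all } f\in\JL_p^0(T). \]
(For $p=\infty$, omit the second summand and put $a_t=0$.) Let $D$ be the union of $S\cup\{\infty\}$ and the supports of all the $a_t$. This set is countable, so $X=\{x:v_x|_D=0\}$ is co-countable.

Fix $x\in X$, and let $(\mu,a)$ be a weak$^*$ cluster point of the sequence $(\mu_{x|i},a_{x|i})_i$. Then $\|\mu\|\le1$, $a$ is supported in $D$, and $f(x)=\mu(Uf)+a(Uf)$ for all $f$. In particular,
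\[ 1=\mu(Ue_x^k)+a(Ue_x^k)\qquad\text{for every } k. \]
The first term tends to $\int v_x\,d\mu$ by dominated convergence. The second tends to $0$, because the restrictions of the $Ue_x^k$ to $[S]$ are bounded in $\ell_p$ and tend to $0$ pointwise on the support of $a$. Thus $\sup|v_x|\ge1$.
\medskip

\noindent{\bf Part 2.} {\em We choose $n$ branches in each tree.}
\smallskip

Fix $0<\eps<1/2$. For $x\in X$, Part 1 gives $y_x\in[S]$ with $|v_x(y_x)|>1-\eps$. Since $v_x(\infty)=0$, there are $k\in\omega$ and a sign $\theta$ such that $\theta Ue_x^k(y_x)>1-\eps$ and $\theta Ue_x^k(\infty)<\eps$. By Lemma \ref{cone} there is $\sigma\prec y_x$ such that, for all nodes $s\succeq\sigma$,
\begin{equation}\label{jump}
\theta Ue_x^k(s)>1-\eps\ \text{ if } s\prec y_x,\qquad \theta Ue_x^k(s)<\eps\ \text{ otherwise.}
\end{equation}

The fibers of the map $x\mapsto y_x$ are countable, because $v_x(y_x)\neq0$. Enumerate each fiber, and color $x$ by $k$, $\theta$, $\sigma$ and the position of $x$ in its fiber. Lemma \ref{baire} gives $x_1,\dots,x_n\in X$ of one color which split at a node $t$ with $|t|\ge k$. The branches $y_j=y_{x_j}$ are distinct and all pass through $\sigma$. Replacing $U$ by $-U$ if necessary, we assume that $\theta=1$.
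\medskip

\noindent{\bf Part 3.} {\em We estimate $\|U\|$ at a single node.}
\smallskip

Put $J(s)=\{j:s\prec y_j\}$. We have $|J(\sigma)|=n\ge r\ge2$, and the $y_j$ are distinct. So there is a longest node $s\succeq\sigma$ with $|J(s)|\ge r$. Each immediate successor of $s$ lies on at most $r-1$ of the $y_j$, and $(m+1)(r-1)\le n$. Hence
\[ r\le|J(s)|\le m(r-1)\le n+1-r. \]
Thus both $J(s)$ and its complement in $\{0,1,\dots,n\}$ have at least $r$ elements. Put
\[ b_0=-\sum_{i=k}^{|t|}Ue_{t|i}(s),\qquad b_j=\sum_{i>|t|}Ue_{x_j|i}(s)\quad(1\le j\le n). \]
These sums run over disjoint sets of nodes, and $v_{x_j}(s)=0$. Lemma \ref{dual}, applied to the functional $f\mapsto Uf(s)$, therefore gives
\[ \sum_{j=0}^n|b_j|\le\|U\|,\qquad Ue^k_{x_j}(s)=b_j-b_0\quad(1\le j\le n). \]
By \eqref{jump}, $b_j-b_0>1-\eps$ for $j\in J(s)$, and $b_j-b_0<\eps$ for all other $j$, trivially including $j=0$. Form $r$ disjoint pairs $(j,j')$ with $j\in J(s)$ and $j'\notin J(s)$. For each pair, $|b_j|+|b_{j'}|\ge b_j-b_{j'}>1-2\eps$. So $\|U\|\ge r(1-2\eps)$, and $\eps$ was arbitrary.
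\end{proof}

As $r>n/(m+1)$, Theorem \ref{dist} contains the estimates of \cite[Theorems 5.1 and 5.3]{APS}. It also gives Theorem \ref{main}(c), since $\Upsilon$ is $n$-rich for every $n$.

\begin{corollary}
If $T$ is $n$-rich for every $n$ and the nodes of $S$ have boundedly many immediate successors, then $\JL_p(T)$ does not embed isomorphically into $\JL_p(S)$.
\end{corollary}

\begin{proof}
The distortion of an embedding would exceed $n/(m+1)$ for a fixed $m$ and all $n>m$.
\end{proof}

\begin{remark}
The operators in the proof of Theorem \ref{iso} satisfy $\|E\|\le n-1$ and $\|E'\|=1$, and $E'E$ is the identity. So $E$ embeds $\JL_p^0(T_n)$ into $\JL_p^0(T_2)$ with distortion at most $n-1$. Extension by zero embeds the latter space isometrically into $\JL_p^0(T_m)$. For fixed $m$, linear growth in $n$ is therefore the correct order for every $p$.
\end{remark}

\section{Small families}\label{s6}

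A poset is $\sigma$-linked if it is a countable union of sets of pairwise compatible elements. The axiom $\MA_\kappa(\sigma\text{-linked})$ says that for any $\kappa$ dense subsets of such a poset there is a filter meeting them all.

The theorem below is \cite[Theorem 6.4]{APS}. For $p=\infty$ and under the full axiom $\MA_\kappa$ it was first proved in \cite{CCMPS}, using \cite{MP18}; see also \cite{KR25}. Our poset is a pruned version of the one in \cite[Lemma 6.3]{APS}. A transfer need not preserve constants, so sets of at most two points can replace the signed measures used there.

\begin{theorem}
Let $\kappa$ be infinite and assume $\MA_\kappa(\sigma\text{-linked})$. If $\cA$ and $\cB$ are almost disjoint families of size $\kappa$, then $\JL_p(\cA)\simeq\JL_p(\cB)$.
\end{theorem}

\begin{proof}
We may assume that $\cA=\{A_\alpha:\alpha<\kappa\}$ and $\cB=\{B_\alpha:\alpha<\kappa\}$ are families on $\omega$. We look for sets $R_k\sub\{k,k+1,\dots\}$, each with at most two elements, such that for every $\alpha$ and all but finitely many $k$,
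\begin{equation}\label{star}
|R_k\cap A_\alpha|=\chi_{B_\alpha}(k).
\end{equation}
Then $Ef(k)=\sum_{i\in R_k}f(i)$ is a transfer from $\cA$ to $\cB$. By symmetry there is also one from $\cB$ to $\cA$, and Lemma \ref{diag} finishes the proof.

A condition is a pair $(R,F)$, where $R=(R_k)_{k<l}$ is a finite sequence of such sets, $F\sub\kappa$ is finite, and the sets $B_\alpha\sm l$, $\alpha\in F$, are pairwise disjoint. Put $(R',F')\le(R,F)$ if $R'$ extends $R$, $F'\supseteq F$, and the new terms of $R'$ satisfy \eqref{star} for all $\alpha\in F$.

Suppose that $R$ has length $l$, that $G\sub\kappa$ is finite, and that each $k\ge l$ belongs to $B_\alpha$ for at most two $\alpha\in G$. For $k\ge l$, form $R_k$ by choosing, for each $\alpha\in G$ with $k\in B_\alpha$, one point $i\ge k$ of $A_\alpha$ which is in no other $A_\beta$, $\beta\in G$. Then \eqref{star} holds for all $\alpha\in G$ and $k\ge l$. For every sufficiently large $l'$, the pair $((R_k)_{k<l'},G)$ is therefore a condition, and it lies below every condition $(R,F)$ with $F\sub G$.

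Taking $G=F\cup F'$ shows that any two conditions $(R,F)$ and $(R,F')$ are compatible. There are countably many $R$, so the poset is $\sigma$-linked. Taking $G=F\cup\{\alpha\}$ shows that, for $\alpha<\kappa$ and $j\in\omega$, the conditions with $\alpha\in F$ and length greater than $j$ form a dense set. Take a filter meeting all these sets. The union of its first coordinates is the required sequence: if $(R,F)$ is in the filter and $\alpha\in F$, then \eqref{star} holds for every $k$ beyond the length of $R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} A. Avil\'es, G. Plebanek and L. S\'aenz, \emph{On almost disjoint families and Johnson-Lindenstrauss spaces}, arXiv preprint, July 2026.

\bibitem{CCMPS} F. Cabello S\'anchez, J. M. F. Castillo, W. Marciszewski, G. Plebanek and A. Salguero-Alarc\'on, \emph{Sailing over three problems of Koszmider}, J. Funct. Anal. 279 (2020), 108571.

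\bibitem{CM04} J. M. F. Castillo and Y. Moreno, \emph{On the Lindenstrauss--Rosenthal theorem}, Israel J. Math. 140 (2004), 253--270.

\bibitem{Hr14} M. Hru\v{s}\'ak, \emph{Almost disjoint families and topology}, in Recent Progress in General Topology III, Atlantis Press, Paris, 2014, 601--638.

\bibitem{JL74} W. B. Johnson and J. Lindenstrauss, \emph{Some remarks on weakly compactly generated Banach spaces}, Israel J. Math. 17 (1974), 219--230.

\bibitem{KR25} P. Koszmider and M. Rojek, \emph{Almost disjoint families and some automorphic and injective properties of $\ell_\infty/c_0$}, arXiv:2509.22376.

\bibitem{MP18} W. Marciszewski and G. Plebanek, \emph{Extension operators and twisted sums of $c_0$ and $C(K)$ spaces}, J. Funct. Anal. 274 (2018), 1491--1529.

\bibitem{MP09} W. Marciszewski and R. Pol, \emph{On Banach spaces whose norm-open sets are $F_\sigma$-sets in the weak topology}, J. Math. Anal. Appl. 350 (2009), 708--722.

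\bibitem{MP12} W. Marciszewski and R. Pol, \emph{On Borel almost disjoint families}, Monatsh. Math. 168 (2012), 545--562.

\bibitem{Po22} W. Poprawa, \emph{Compact spaces generated by almost disjoint families} (in Polish), Bachelor thesis, University of Wroc{\l}aw, 2022; cited after \cite{APS}.

\end{thebibliography}

\end{document}
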